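\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hX}{\widehat X}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Optimal approximation of SDEs from linear information]{The optimal order of strong approximation of SDEs from linear information on the driving Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

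\begin{abstract}
Most schemes for strong approximation of stochastic differential equations (SDEs) use the driving Brownian motion only through finitely many linear functionals, such as increments, time integrals or Fourier coefficients. We determine the best $L^p$-error rate at the final time that can be achieved in this way, for every system of SDEs whose coefficients are smooth with bounded derivatives. The rate is $m+1/2$, where $m$ is the number of Lie brackets with the drift after which the noise vector fields first fail to commute. It is attained by an explicit equidistant scheme, and it cannot be improved by any method that chooses its functionals adaptively. If only values of the Brownian motion and of its first $r$ iterated time integrals are available, the best rate is $\min(r+1,m+1/2)$. In particular, the rate $3/2$ of the Wagner--Platen scheme is optimal for nonlinear equations with additive nondegenerate noise, and the optimal rate for kinetic Langevin equations is $7/2$. The lower bounds need smoothness only on an open set and thus apply to equations with irregular coefficients. For real-valued functions of the solution we also find the exact asymptotic constant of the minimal $L^2$-error.

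The proof represents the solution, up to a negligible remainder, as a quadratic polynomial in the unobserved part of the noise and counts the eigenvalues of this polynomial.
\end{abstract}
\maketitle

We study a system of stochastic differential equations (SDEs)
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+\sum_{i=1}^q\sigma_i(X_t)\,dW^i_t,\quad t\in[0,1],\\
X_0&=x_0,
\end{aligned}
\end{equation}
where $x_0\in\R^d$, $\mu,\sigma_1,\dots,\sigma_q\colon\R^d\to\R^d$, and $W$ is a $q$-dimensional Brownian motion. Practical schemes for approximating $X_1$ usually access $W$ through linear functionals of its path, because these are Gaussian and can be sampled exactly. We ask how accurate such schemes can be.

For $r\in\N_0$ let $\Lambda_r$ be the set of functionals
\[
\int_0^t (t-s)^k\,dW^i_s,\qquad t\in[0,1],\ 0\le k\le r,\ 1\le i\le q.
\]
Thus $\Lambda_0$ consists of the point evaluations of $W$, and $\Lambda_1$ contains the time integrals of $W$ as well. Let $\Lambda_\infty$ be the set of all bounded linear functionals on $C([0,1];\R^q)$. We write $\Ac_n(\Lambda_r)$ for the class of methods that evaluate on average at most $n$ functionals from $\Lambda_r$, where each functional may be chosen in view of the previous results, see Section~\ref{sec:adapt}. The $n$-th minimal error is
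\[
e_{n,p}(\Lambda_r)=\inf_{\hX\in\Ac_n(\Lambda_r)}\big(\EE\big[|X_1-\hX|^p\big]\big)^{1/p}.
\]

The case $\Lambda_0$ is well studied. Clark and Cameron~\cite{CC80} found the barrier $1/2$ for the L\'evy area. For smooth coefficients the optimal rates $1/2$ and $1$ were established by M\"uller-Gronbach~\cite{MG02,MG04}, and in~\cite{HHMG19} the scalar lower bound was shown to need only local smoothness. For a drift with a jump, the barrier for non-adaptive methods is $3/4$. This was proved with the coupling of noise technique in~\cite{MGY23} and extended to non-additive noise with the local coupling technique of Ellinger~\cite{Ell25}. Adaptive methods reach the rate $1$ for such equations~\cite{Y22}.

Much less is known once other functionals are admitted, although these are what schemes of higher order rely on~\cite{KP92,FLO21,FRS24}. Dickinson~\cite{D07} treated the second iterated integral of a planar Brownian motion under non-adaptive linear information. Ellinger, M\"uller-Gronbach and Yaroslavtseva~\cite{EMGY25} obtained lower bounds for non-adaptive methods based on $\Lambda_1$ and particular drifts of Weierstrass type. Other lower bounds, such as those in~\cite{HMGR02}, concern approximation of the whole path. To our knowledge it has not been shown, even for non-adaptive methods based on $\Lambda_1$, that the rate $3/2$ of the Wagner--Platen scheme is optimal for a typical smooth scalar equation.

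We solve the problem for all systems that satisfy
\begin{itemize}
\item[(S)] $\mu,\sigma_1,\dots,\sigma_q$ are infinitely differentiable and all their derivatives of order at least one are bounded.
\end{itemize}
No ellipticity is assumed. Let $V_i=\sigma_i$ for $1\le i\le q$, let $V_0=\mu-\frac12\sum_i\sigma_i'\sigma_i$ be the Stratonovich drift, and let $[U,V]=V'U-U'V$ be the Lie bracket. For $1\le i,j\le q$ and $k\in\N_0$ we put
\[
V_i^{(0)}=V_i,\qquad V_i^{(k+1)}=[V_0,V_i^{(k)}],\qquad B_{ij}^{(k)}=[V_j,V_i^{(k)}],
\]
and we define the \emph{index} of the SDE by
\[
m=\inf\big\{k\in\N_0\colon \PP\big(B^{(k)}_{ij}(X_t)\ne0\big)>0\text{ for some }i,j\text{ and }t\in[0,1]\big\}.
\]
The index determines the minimal errors.

\begin{theorem}\label{thm:main}
Assume (S) and $m<\infty$. Let $r\in\N_0\cup\{\infty\}$, $p\in[1,\infty)$ and
\[
\rho=\min(r+1,\,m+1/2).
\]
Then there exist $c,C\in(0,\infty)$ such that for all $n\in\N$,
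\[
\frac{c}{n^{\rho}}\le e_{n,p}(\Lambda_r)\le\frac{C}{n^{\rho}}.
\]
The upper bound is attained by an explicit equidistant one-step scheme.
\end{theorem}

So each additional time integral raises the rate by one until the barrier $m+1/2$ is met. After that, neither further linear functionals nor adaptivity improve the rate. The following cases are verified in Section~\ref{sec:ex}.
\begin{itemize}
\item[(E1)] If the noise vector fields do not commute at some point reached by $X$, then $m=0$ and the optimal rate is $1/2$ for every $r$.
\item[(E2)] Let $d=q=1$, let $\sigma$ have no zeros and put $\theta=\mu/\sigma-\sigma'/2$. If $\sigma\theta'$ is not constant, then $m=1$. The same holds for $dX_t=\mu(X_t)\,dt+dW_t$ in $\R^d$ if $\mu$ is not affine. The optimal rate is then $3/2$ for every $r\ge1$.
\item[(E3)] For the kinetic Langevin equation
\[
dY_t=P_t\,dt,\qquad dP_t=-\big(\nabla\Phi(Y_t)+\gamma P_t\big)\,dt+dW_t
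\]
with a potential $\Phi$ that is not a polynomial of degree at most two, we have $m=3$. The optimal rates for $r=0,1,2$ are $1,2,3$, and the optimal rate for $r\ge3$ is $7/2$. The rate $3$ is known from~\cite{FLO21}.
\end{itemize}

Only finitely many rates can occur in a given dimension, and an analytic equation without a barrier is exactly solvable.

\begin{theorem}\label{thm:index}
Assume (S).
\begin{itemize}
\item[(i)] If $m<\infty$, then $m\le 2d-1$, and $m$ is odd if $q=1$. The value $2d-1$ occurs for every $d$.
\item[(ii)] If $m=\infty$, then $e_{n,p}(\Lambda_r)=O(n^{-r-1})$ for all $r\in\N_0$ and $p\in[1,\infty)$. If, in addition, the coefficients are real analytic, then $X_1$ is a measurable function of $d$ fixed bounded linear functionals of $W$.
\end{itemize}
\end{theorem}

The lower bound of Theorem~\ref{thm:main} is local, and it holds in probability.

\begin{theorem}\label{thm:local}
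Let $\mu,\sigma_1,\dots,\sigma_q$ be measurable and let $X$ be a continuous adapted process that satisfies~\eqref{sde}. Assume that there exist an open set $O\subset\R^d$, $t_0\in[0,1)$, $k\in\N_0$ and $1\le i,j\le q$ such that
\begin{itemize}
\item[(L1)] $\mu,\sigma_1,\dots,\sigma_q$ are infinitely differentiable on $O$,
\item[(L2)] with positive probability, $X_t\in O$ for all $t\in[t_0,1]$ and $B^{(k)}_{ij}(X_t)\neq0$ for some $t\in[t_0,1]$.
\end{itemize}
Then for every $r\in\N_0\cup\{\infty\}$ there exists $c\in(0,\infty)$ such that for all $n\in\N$ and all $\hX\in\Ac_n(\Lambda_r)$,
\[
\PP\big(|X_1-\hX|\ge c\,n^{-\min(r+1,\,k+1/2)}\big)\ge c.
\]
\end{theorem}

This extends the pointwise lower bound of~\cite{HHMG19} to systems and to linear information, two directions suggested in that paper. For example, consider the scalar equations with piecewise Lipschitz drift from~\cite{Ell25}. Suppose that for some $t_0<1$, $X_{t_0}$ lies with positive probability in an open interval on which the coefficients are smooth and $\sigma\cdot(\sigma\theta')'$ has no zero. Then no adaptive method based on linear information has a rate above $3/2$. We do not claim that Theorem~\ref{thm:local} is sharp when (S) fails.

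Our last result gives the asymptotic constant. Let $J_t$ be the derivative of $X_t$ with respect to the initial value, and let $f\colon\R^d\to\R$ be smooth with derivatives of at most polynomial growth. We will see that the $q\times q$ matrix
\[
M_t=\bi^{-(m+1)}\Big(\nabla f(X_1)\,J_1J_t^{-1}B^{(m)}_{ij}(X_t)\Big)_{i,j}
\]
is Hermitian, where $\bi$ is the imaginary unit. With its positive and negative parts $M_t^\pm$ we put
\begin{equation}\label{defK}
K^\pm=\frac1\pi\int_0^1\tr\big((M_t^\pm)^{1/(m+1)}\big)\,dt,\qquad
\Xi=\Big(\frac{(K^+)^{2m+2}+(K^-)^{2m+2}}{4m+2}\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:const}
Assume (S) and $m<\infty$. Then, with the infimum taken over real-valued methods,
\[
\lim_{n\to\infty}n^{m+1/2}\inf_{\widehat F\in\Ac_n(\Lambda_\infty)}\big(\EE\big[|f(X_1)-\widehat F|^2\big]\big)^{1/2}=\big(\EE\big[\Xi^{1/(m+1)}\big]\big)^{m+1}.
\]
\end{theorem}

For the L\'evy area $\frac12\int_0^1(W^1\,dW^2-W^2\,dW^1)$ we have $m=0$ and $K^\pm=1/\pi$, so the limit is $1/\pi$. Theorem~\ref{thm:const} concerns only the number of functionals. We make no claim about the arithmetic cost of the method that attains the constant.

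Several ingredients come from earlier work. Replacing iterated integrals by their conditional expectations is the idea behind the asymptotically efficient schemes of~\cite{N91,CG96}, and polynomial coefficients of $W$ are used in this way in~\cite{FLO20}. Bounding a conditional variance by a projected gradient is standard in dimension reduction~\cite{ZCPM20}. Giving an adaptive method equidistant data for free, and localizing a bound that holds in probability, follow~\cite{MG04,HHMG19}. The brackets $B^{(k)}_{ij}$ are familiar from the linearization of control systems~\cite{K73}, and the eigenvalue asymptotics below have a deterministic counterpart for the second variation in optimal control~\cite{A19,B23}.

Section~\ref{sec:idea} explains the method of proof and Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prelim} defines adaptive methods and collects the required facts on Gaussian variables and Lie brackets. Section~\ref{sec:upper} contains the upper bounds and the proof of Theorem~\ref{thm:index}. The lower bounds are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:const} in Section~\ref{sec:const}.

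\section{Introduction of the technique}\label{sec:idea}

Let $F=f(X_1)$ and let $\Gc$ be the $\sigma$-algebra generated by the observed data. A coupling of noise resamples $W$ conditionally on $\Gc$. This yields a copy $\widetilde F$ of $F$ with
\[
\EE\big[|F-\widetilde F|^2\big]=2\,\EE\big[\Var(F\,|\,\Gc)\big].
\]
If the data are values of $W$ at fixed nodes, the resampling acts independently on the intervals between the nodes, and the local coupling technique of~\cite{Ell25} splits the variance into contributions of these intervals. A general linear functional involves the whole path. No interval is left unobserved, and this splitting is not available.

We therefore split first and let the method act afterwards. We divide $[0,1]$ into $N$ cells and reveal, free of charge, the integrals of all polynomials of degree at most $m$ against $dW$ on each cell. We show that
\[
F=c+\langle b,\xi\rangle+\tfrac12\langle A\xi,\xi\rangle+O(N^{-m-1}),
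\]
where $c,b,A$ depend only on the revealed data and $\xi$ is an independent standard normal vector. The matrix $A$ approximates an operator with one block for each cell. This block is essentially the product of $M_t$ and an $(m+1)$-fold integration. It follows that, for $j$ large compared with $N$, the $j$-th eigenvalues of either sign are about $\pm(K^\pm/j)^{m+1}$.

After $n$ further observations, however they were chosen, $\xi$ is still standard normal on a subspace of codimension at most $n$. By eigenvalue interlacing, the conditional variance of the polynomial is therefore at least about
\[
\frac12\sum_{j>n}\frac{(K^+)^{2m+2}+(K^-)^{2m+2}}{j^{2m+2}}\approx\frac{\Xi^2}{n^{2m+1}}.
\]
The remainder is of higher order, so we may take $N=o(n)$. Then the free data do not even affect the constant.

\section{Notation}\label{sec:notation}

We work on a filtered probability space $(\Omega,\Fc,(\Fc_t),\PP)$ satisfying the usual conditions, and $W$ is an $(\Fc_t)$-Brownian motion. For a random element $Y$ of a normed space, $\|Y\|_p$ is the $L^p(\Omega)$-norm of its norm. Constants $C$ may change from line to line. They do not depend on $n$, $N$, the cell or the method under consideration.

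Let $\Hc=L^2([0,1];\R^q)$ and $W(u)=\int_0^1\langle u,dW\rangle$ for $u\in\Hc$. Hilbert--Schmidt operators on $\Hc$ are identified with their kernels and carry the norm $\|\cdot\|_\HS$. For an orthogonal projection $P$ we write $P^\perp$ for the complementary projection. We put $\Ic_au(s)=\int_a^su(t)\,dt$, and $\Ic_a^k$ is the $k$-th power of $\Ic_a$.

For $N\in\N$ let $h=1/N$, $t_l=lh$ and $T_l=[t_l,t_{l+1})$ for $0\le l<N$. For $r\in\N_0$ let $\Pi_{N,r}$ be the orthogonal projection of $\Hc$ onto the functions that are polynomials of degree at most $r$ on each cell $T_l$. Its range is spanned by $q(r+1)N$ elements of $\Lambda_r$. We put $\Gc_{N,r}=\Fc_0\vee\sigma(W(\Pi_{N,r}u)\colon u\in\Hc)$.

For a self-adjoint Hilbert--Schmidt operator $A$ let $\lambda_1^+(A)\ge\lambda_2^+(A)\ge\dots$ be its positive eigenvalues and $\lambda_1^-(A)\ge\lambda_2^-(A)\ge\dots$ the moduli of its negative eigenvalues, counted with multiplicity and continued by zeros. We put
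\[
\tau_\nu(A)=\Big(\sum_{j>\nu}\lambda_j^+(A)^2+\lambda_j^-(A)^2\Big)^{1/2}.
\]

\section{Preliminaries}\label{sec:prelim}

From now on we assume (S), except in the proof of Theorem~\ref{thm:local}. For the sake of that proof we allow a bounded $\Fc_0$-measurable initial value $X_0$ in Sections~\ref{sec:prelim} and~\ref{sec:lower}.

\subsection{The class of adaptive methods}\label{sec:adapt}

The bounded linear functionals of $W$ are the pathwise integrals $W(u)$ with $u$ of bounded variation, so we regard $\Lambda_r$ as a subset of $\Hc$. An adaptive method observes $W(u_1),W(u_2),\dots$, where $u_k\in\Lambda_r$ is a measurable function of the first $k-1$ observations. After each observation a measurable function of the data decides whether to stop. Let $\nu$ be the total number of observations. The output is a measurable function of $\nu$ and $W(u_1),\dots,W(u_\nu)$. The class $\Ac_n(\Lambda_r)$ consists of all such outputs with $\EE[\nu]\le n$. If all these functions may in addition depend on $\Fc_0$, we obtain the larger class $\Ac_n^0(\Lambda_r)$.

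The following fact is standard, cf.~\cite[Chapter~6]{TWW88}.

\begin{lemma}\label{lem:cond}
Let $\Gc$ be generated by $\Fc_0$ and the data of an adaptive method, and let $P$ be the orthogonal projection onto the span of $u_1,\dots,u_\nu$. Conditionally on $\Gc$, the family $(W(v))_{v\in\Hc}$ is Gaussian with means $W(Pv)$ and covariances $\langle P^\perp v,P^\perp v'\rangle$.
\end{lemma}

\begin{proof}
The statement holds before the first observation. If it holds after $k$ observations, then $u_{k+1}$ is fixed under the conditional law, and conditioning this Gaussian law on $W(u_{k+1})$ gives the statement after $k+1$ observations. Finally, $\nu<\infty$ almost surely, and $\{\nu=k\}$ is determined by $\Fc_0$ and the first $k$ observations.
\end{proof}

\subsection{Gaussian estimates}

Let $D$ be the Malliavin derivative with respect to $W$, where $\Fc_0$-measurable variables are treated as constants. We refer to~\cite{Nu06} for its properties. We write $W_2(A)$ for the double Wiener--It\^o integral of a symmetric kernel $A$.

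\begin{lemma}\label{lem:gauss}
Let $\Pi$ be an orthogonal projection in $\Hc$ and $\Gc=\Fc_0\vee\sigma(W(\Pi u)\colon u\in\Hc)$. Let $F$ be a function of $(X_0,W)$ such that $F$, $DF$ and $D^2F$ have finite moments of all orders, and put $F^\circ=F-\EE[F\,|\,\Gc]$.
\begin{itemize}
\item[(i)] For $p\ge2$ we have $\|F^\circ\|_p\le C_p\|\Pi^\perp DF\|_p$, where $C_p$ depends only on $p$.
\item[(ii)] If $b=\Pi^\perp b$ is $\Gc$-measurable, then
\[
\EE\big[(F^\circ-W(b))^2\,\big|\,\Gc\big]\le\EE\big[\|\Pi^\perp DF-b\|_\Hc^2\,\big|\,\Gc\big].
\]
\item[(iii)] If $b=\EE[\Pi^\perp DF\,|\,\Gc]$ and $A=\Pi^\perp A\Pi^\perp$ is a $\Gc$-measurable self-adjoint Hilbert--Schmidt operator, then
\[
\EE\big[(F^\circ-W(b)-\tfrac12W_2(A))^2\,\big|\,\Gc\big]\le\tfrac12\,\EE\big[\|\Pi^\perp D^2F\,\Pi^\perp-A\|_\HS^2\,\big|\,\Gc\big].
\]
\end{itemize}
\end{lemma}

\begin{proof}
Conditionally on $\Gc$, $F$ is a functional of the isonormal process on the range of $\Pi^\perp$, with derivatives $\Pi^\perp DF$ and $\Pi^\perp D^2F\,\Pi^\perp$. Part (i) is the Gaussian Poincar\'e inequality in $L^p$, see~\cite[Theorem~2.2]{P86}, applied conditionally. If $R=\sum_{k\ge j}R_k$ is a chaos expansion, then
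\[
\EE\big[\|D^jR\|^2\big]=\sum_{k\ge j}\frac{k!}{(k-j)!}\EE[R_k^2]\ge j!\,\EE[R^2].
\]
The cases $j=1$ and $j=2$ give (ii) and (iii).
\end{proof}

We also use the inequality of Carbery and Wright~\cite[Theorem~8]{CW01} in the following form. There is an absolute constant $C$ such that every polynomial $Q$ of degree at most two in a Gaussian vector with $\Var(Q)>0$ satisfies
\begin{equation}\label{CW}
\PP\big(|Q-y|\le\eps\Var(Q)^{1/2}\big)\le C\sqrt\eps,\qquad y\in\R,\ \eps>0.
\end{equation}

\subsection{Lie brackets and Malliavin derivatives}

We call a process $Y$, adapted or not, \emph{regular} if for every $p$ we have $\|Y_0\|_p<\infty$ and $\|Y_t-Y_s\|_p\le C_p|t-s|^{1/2}$. Sums and products of regular processes are regular. All vector fields below are smooth with derivatives of at most polynomial growth.

Let $\varphi_t$ be the flow of diffeomorphisms generated by~\eqref{sde}, see~\cite{Ku90}, so that $X_t=\varphi_t(X_0)$ and $J_t=\varphi_t'(X_0)$. For a vector field $U$ let $\varphi_t^*U=(\varphi_t')^{-1}\,U\circ\varphi_t$ and
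\[
Z_t(U)=(\varphi_t^*U)(X_0)=J_t^{-1}U(X_t),\qquad Z_t'(U)=(\varphi_t^*U)'(X_0).
\]
By the usual moment estimates, $X$, $J$, $J^{-1}$ and $\varphi''(X_0)$ are regular, and hence so are $Z(U)$ and $Z'(U)$. As in the proof of H\"ormander's theorem, see~\cite[Section~2.3]{Nu06},
\begin{equation}\label{ito}
dZ_t(U)=Z_t\Big([V_0,U]+\frac12\sum_{j=1}^q[V_j,[V_j,U]]\Big)\,dt+\sum_{j=1}^qZ_t([V_j,U])\,dW^j_t.
\end{equation}

Let $f$ be as in Theorem~\ref{thm:const} and put $F=f(X_1)$, $g=f\circ\varphi_1$ and $L=\nabla g(X_0)=\nabla f(X_1)J_1$. We have $D_t^j\varphi_s(x)=1_{t\le s}\,\varphi_s'(x)(\varphi_t^*V_j)(x)$. Differentiation in $x$ gives $D_t^jJ_s=\varphi_s''(X_0)[Z_t(V_j),\cdot]+J_sZ_t'(V_j)$ for $t\le s$. The chain rule now yields
\begin{align}
D^i_sX_t&=1_{s\le t}\,J_tZ_s(V_i),\qquad D_s^iF=LZ_s(V_i),\label{D1}\\
D_t^jZ_s(U)&=1_{t\le s}\big(Z_s'(U)Z_t(V_j)-Z_t'(V_j)Z_s(U)\big),\label{D2}\\
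D_t^jL&=g''(X_0)[Z_t(V_j),\cdot]+LZ_t'(V_j).\label{D3}
\end{align}
In particular, $t\mapsto D_tL$ is regular. Since pull-backs preserve Lie brackets,
\begin{equation}\label{D4}
Z_t'(U)Z_t(V_j)-Z_t'(V_j)Z_t(U)=Z_t([V_j,U]).
\end{equation}

\begin{lemma}\label{lem:weights}
Let $U$ be a vector field, $Y_t=LZ_t(U)$, $r\in\N_0$ and $p\ge2$. Then
\[
\big\|Y_{t_l}-\EE[Y_{t_l}\,|\,\Gc_{N,r}]\big\|_p\le Ch^{1/2}.
\]
\end{lemma}

\begin{proof}
By~\eqref{D2} and~\eqref{D3}, $s\mapsto D_sY_{t_l}$ is regular on each cell, with constants that do not depend on $l$. Its distance to the piecewise constant functions is thus $O(h^{1/2})$ in $L^p(\Omega;\Hc)$, and Lemma~\ref{lem:gauss}(i) applies.
\end{proof}

We say that $U$ \emph{vanishes on} an event $\Omega_0$ if, almost surely on $\Omega_0$, $U(X_t)=0$ for all $t\in[0,1]$. The index is the least $k$ such that some $B^{(k)}_{ij}$ does not vanish on $\Omega$.

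\begin{lemma}\label{lem:brackets}
Let $\Omega_0$ be an event.
\begin{itemize}
\item[(i)] If $U$ vanishes on $\Omega_0$, then so does $[V_j,U]$ for $0\le j\le q$.
\end{itemize}
Let now $m\in\N_0\cup\{\infty\}$ be such that all $B^{(k)}_{ij}$ with $k<m$ vanish on $\Omega_0$.
\begin{itemize}
\item[(ii)] For $k+l\le m$ the field $[V_j^{(l)},V_i^{(k)}]-(-1)^lB_{ij}^{(k+l)}$ vanishes on $\Omega_0$. If $m<\infty$, then $B^{(m)}_{ji}-(-1)^{m+1}B^{(m)}_{ij}$ vanishes on $\Omega_0$.
\item[(iii)] Almost surely on $\Omega_0$, $\frac{d}{ds}Z_s(V_i^{(k)})=Z_s(V_i^{(k+1)})$ for all $k<m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $\Omega_0$ the process $Z(U)$ is zero and so is its quadratic variation. By~\eqref{ito}, $[V_j,U]$ vanishes on $\Omega_0$ for $j\ge1$, and by the same argument so does $[V_j,[V_j,U]]$. A stochastic integral is zero on the event on which its quadratic variation is zero. Hence~\eqref{ito} reduces on $\Omega_0$ to $\int_0^tZ_s([V_0,U])\,ds=0$ for all $t$.

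(ii) We use induction on $l$, the case $l=0$ being trivial. The Jacobi identity gives
\[
[V_j^{(l+1)},V_i^{(k)}]+[V_j^{(l)},V_i^{(k+1)}]=[V_0,[V_j^{(l)},V_i^{(k)}]].
\]
If $k+l<m$, the right-hand side vanishes on $\Omega_0$ by the induction hypothesis and (i). This proves the first claim. The second is the case $k=0$, $l=m$.

(iii) Apply~\eqref{ito} with $U=V_i^{(k)}$. The fields $[V_j,U]$ with $j\ge1$ vanish on $\Omega_0$ by assumption, and the fields $[V_j,[V_j,U]]$ vanish by (i).
\end{proof}

In the situation of (iii), Taylor's formula shows for finite $k\le m$ and $s\in T_l$ that on $\Omega_0$
\begin{equation}\label{taylor}
Z_s(V_i)=\sum_{j=0}^kZ_{t_l}(V_i^{(j)})\frac{(s-t_l)^j}{j!}+\Ic_{t_l}^k\big[Z(V_i^{(k)})-Z_{t_l}(V_i^{(k)})\big](s).
\end{equation}
The last term is $O(h^{k+1/2})$ in every $L^p$. We regard $Z=(Z(V_1),\dots,Z(V_q))$ as a $d$-tuple of elements of $\Hc$. Taking $k=\min(r+1,m)$ we obtain for all $r\in\N_0$
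\begin{equation}\label{proj}
\big\|1_{\Omega_0}1_{T_l}\Pi_{N,r}^\perp Z\big\|_p\le Ch^{\rho+1/2},\qquad\rho=\min(r+1,m+1/2).
\end{equation}

\subsection{Examples}\label{sec:ex}

(E1) is the definition of $m=0$. In (E2) and (E3) the law of $X_t$ has full support for $t>0$, so it suffices to compute brackets. In the scalar case the coordinate $y$ with $dy=dx/\sigma$ turns $V_1$ into $\partial_y$ and $V_0$ into $\theta\,\partial_y$. Hence $B^{(0)}_{11}=0$ and $B^{(1)}_{11}=-\sigma^2(\sigma\theta')'$. For additive noise, $B^{(0)}_{ij}=0$ and $B^{(1)}_{ij}=-\partial_i\partial_j\mu$.

In (E3), with the unit vectors $e_i$,
\[
V_i=(0,e_i),\qquad V_i^{(1)}=(-e_i,\gamma e_i),\qquad V_i^{(2)}=(-\gamma e_i,\gamma^2e_i-\nabla\partial_i\Phi).
\]
These fields do not depend on the velocity, so $B^{(k)}_{ij}=0$ for $k\le2$. By Lemma~\ref{lem:brackets}(ii), $B^{(3)}_{ij}=-[V_j^{(1)},V_i^{(2)}]=-(0,\nabla\partial_i\partial_j\Phi)$.

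Finally, consider the chain
\begin{equation}\label{chain}
dX^1_t=\sin(X_t^d)\,dt+dW_t,\qquad dX_t^{k+1}=X_t^k\,dt,\quad1\le k<d.
\end{equation}
Here $V_1^{(k)}=(-1)^ke_{k+1}$ for $k<d$ and $V_1^{(d)}=(-1)^d\cos(x_d)e_1$. The first $d$ of these fields commute, and $[V_1^{(d-1)},V_1^{(d)}]=\sin(x_d)e_1$. By Lemma~\ref{lem:brackets}(ii) the index of~\eqref{chain} is $2d-1$.

\section{Upper bounds}\label{sec:upper}

In this section $X_0=x_0$, and $m\le\infty$ is the index.

\subsection{An explicit scheme}

Fix $r\in\N_0$ and put $\rho=\min(r+1,m+1/2)$. For a word $\alpha$ over $\{0,\dots,q\}$ of length $|\alpha|$ let $f_\alpha$ be the coefficient function of the It\^o--Taylor expansion, and let $I_{\alpha,l}$ be the corresponding iterated It\^o integral over $T_l$, where the letter $0$ stands for $dt$, see~\cite[Chapter~5]{KP92}. Let $\zeta_l$ be the standard normal vector of the integrals against $dW$ of the normalized Legendre polynomials of degree at most $r$ on $T_l$. Put
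\[
\bar I_{\alpha,l}=\EE[I_{\alpha,l}\,|\,\zeta_l].
\]
By scaling, this is a power of $h$ times a polynomial in $\zeta_l$ that depends only on $\alpha$ and $r$.

For $|\alpha|=1$ let $\widehat f_\alpha=f_\alpha$. For $2\le|\alpha|\le2\rho+1$ let $\widehat f_\alpha$ be the composition of $f_\alpha$ with the radial projection onto the ball of radius $h^{-\eps}$. Since $f_\alpha'$ grows polynomially, we can fix $\eps>0$ such that these $\widehat f_\alpha$ have Lipschitz constants at most $Ch^{-1/2}$. The scheme is
\[
\hX_0=x_0,\qquad\hX_{l+1}=\hX_l+\sum_{1\le|\alpha|\le2\rho+1}\widehat f_\alpha(\hX_l)\,\bar I_{\alpha,l}.
\]
It uses $q(r+1)N$ functionals from $\Lambda_r$ and $O(N)$ arithmetic operations and function evaluations.

\begin{prop}\label{prop:upper}
For every $p\ge2$ we have $\max_{l\le N}\|X_{t_l}-\hX_l\|_p\le Ch^\rho$.
\end{prop}

\begin{proof}
Let $\eta_l=X_{t_{l+1}}-\EE[X_{t_{l+1}}\,|\,\Fc_{t_l},\zeta_l]$. These are martingale differences. We apply Lemma~\ref{lem:gauss}(i) to the components of $X_{t_{l+1}}$ with $\Pi^\perp=1_{T_l}\Pi^\perp_{N,r}$. By~\eqref{D1} and~\eqref{proj} with $\Omega_0=\Omega$ this gives $\|\eta_l\|_p\le Ch^{\rho+1/2}$.

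The It\^o--Taylor expansion of $X_{t_{l+1}}$ over the words of length at most $2\rho+1$ has a remainder of order $h^{\rho+1}$ in $L^p$. Moreover, $\PP(|X_{t_l}|>h^{-\eps})$ decays faster than any power of $h$. Taking conditional expectations in the expansion, we obtain
\[
X_{t_{l+1}}=X_{t_l}+\sum_{1\le|\alpha|\le2\rho+1}\widehat f_\alpha(X_{t_l})\,\bar I_{\alpha,l}+\eta_l+\eta_l',\qquad\|\eta_l'\|_p\le Ch^{\rho+1}.
\]
The $\bar I_{\alpha,l}$ are independent of $\Fc_{t_l}$. For $|\alpha|=1$ they have mean at most $h$ and $L^p$-norm at most $Ch^{1/2}$. For $|\alpha|\ge2$ they have mean at most $h^2$ in modulus and $L^p$-norm at most $Ch$. Put $\delta_l=X_{t_l}-\hX_l$. Then $\delta_{l+1}-\delta_l$ is the sum of a martingale difference with $L^p$-norm at most $Ch^{1/2}(\|\delta_l\|_p+h^\rho)$ and a term with $L^p$-norm at most $Ch(\|\delta_l\|_p+h^\rho)$. Burkholder's inequality gives
\[
\|\delta_k\|_p^2\le Ch^{2\rho}+Ch\sum_{l<k}\|\delta_l\|_p^2,
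\]
and Gronwall's lemma finishes the proof.
\end{proof}

Proposition~\ref{prop:upper} yields the upper bound in Theorem~\ref{thm:main}. For $r\ge m$, including $r=\infty$, one may use the scheme with $r=m$.

\subsection{Proof of Theorem~\ref{thm:index}}

(i) By Lemma~\ref{lem:brackets}(ii) there are $x\in\R^d$, indices $i,j$ and a row vector $y$ such that the matrix with entries
\[
y\,[V_j^{(l)},V_i^{(k)}](x)=y\,(V_i^{(k)})'(x)V_j^{(l)}(x)-y\,(V_j^{(l)})'(x)V_i^{(k)}(x),\qquad0\le k,l\le m,
\]
is zero for $k+l<m$ and nonzero for $k+l=m$. This matrix is invertible, and it is a difference of two matrices of rank at most $d$. Hence $m+1\le2d$. If $q=1$ and $m$ is even, then $B^{(m)}_{11}$ vanishes on $\Omega$ by Lemma~\ref{lem:brackets}(ii), a contradiction. The value $2d-1$ is attained by~\eqref{chain}.

(ii) The first claim is Proposition~\ref{prop:upper}. Let the coefficients be analytic. Near any compact set they have bounded holomorphic extensions, so Cauchy's estimates give $|V_i^{(k)}|\le C^{k+1}k!$ on that set. By Lemma~\ref{lem:brackets}(iii), almost every path $s\mapsto Z_s(V_i)$ is therefore analytic on $[0,1]$. Its derivatives at $0$ are the deterministic vectors $V_i^{(k)}(x_0)$. Hence $Z$ is almost surely a deterministic $d$-tuple $z_1,\dots,z_d$ of smooth elements of $\Hc$. By~\eqref{D1} the Malliavin derivative of each component of $X_1$ lies in their span. Lemma~\ref{lem:gauss}(i) shows that $X_1$ is almost surely a function of $W(z_1),\dots,W(z_d)$.\qed

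\section{Lower bounds}\label{sec:lower}

Let $O\subset\R^d$ be open and put
\[
\Omega_O=\{X_t\in O\text{ for all }t\in[0,1]\}.
\]
In this section $m$ denotes the least $k$ such that some $B^{(k)}_{ij}$ does not vanish on $\Omega_O$, and we assume $m<\infty$. For $O=\R^d$ this is the index. We will deduce Theorem~\ref{thm:local} from the following statement.

\begin{theorem}\label{thm:lower}
Let $r\in\N_0\cup\{\infty\}$ and $\rho=\min(r+1,m+1/2)$. There exists $c>0$ such that for all $n\in\N$ and all $\hX\in\Ac_n^0(\Lambda_r)$,
\[
\PP\big(\Omega_O\cap\{|X_1-\hX|\ge cn^{-\rho}\}\big)\ge c.
\]
\end{theorem}

Since $\Omega_O$ is not determined by finitely many observations, we approximate it by
\[
E_{N,r}=\big\{\PP(\Omega\setminus\Omega_O\,|\,\Gc_{N,r})\le h^{4m+4}\big\}\in\Gc_{N,r}.
\]
If $O=\R^d$, then $E_{N,r}=\Omega$.

\begin{lemma}\label{lem:event}
For $r\in\N_0$ we have $\PP(\Omega_O\setminus E_{N,r})\to0$ as $N\to\infty$. Moreover, every random variable $Y$ satisfies
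\begin{equation}\label{event}
\|1_{E_{N,r}}Y\|_2\le\|1_{\Omega_O}Y\|_2+h^{m+1}\|Y\|_4.
\end{equation}
\end{lemma}

\begin{proof}
The inequality follows from $\PP(E_{N,r}\setminus\Omega_O)\le h^{4m+4}$ and H\"older's inequality. Let $\bar X$ be the piecewise constant Euler scheme with step size $h$. It is $\Gc_{N,r}$-measurable, and $\sup_t|X_t-\bar X_t|=O(h^{1/4})$ in every $L^p$. So the probability of $S_N=\{\sup_t|X_t-\bar X_t|>h^{1/8}\}$ decays faster than any power of $h$. By Markov's inequality, $\PP(S_N\,|\,\Gc_{N,r})\le h^{4m+4}$ with probability tending to one.

Let $S_N'\in\Gc_{N,r}$ be the event that the path of $\bar X$ has distance more than $h^{1/8}$ from $\R^d\setminus O$. Since $O$ is open, $\PP(\Omega_O\setminus S_N')\to0$. Since $S_N'\setminus\Omega_O\subset S_N$, the first claim follows.
\end{proof}

\subsection{The quadratic expansion}

In this subsection we write $\Pi=\Pi_{N,m}$, $\Gc_N=\Gc_{N,m}$ and $E_N=E_{N,m}$. Define the real $q\times q$ matrices $a(t)$ by
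\[
a^{ij}(t)=\tfrac12LZ_t\big(B^{(m)}_{ij}+(-1)^{m+1}B^{(m)}_{ji}\big).
\]
Then $M_t=\bi^{-(m+1)}a(t)$ is Hermitian, and we define $K^\pm$ and $\Xi$ by~\eqref{defK}. By Lemma~\ref{lem:brackets}(ii), $a^{ij}(t)=LZ_t(B^{(m)}_{ij})$ on $\Omega_O$. For $O=\R^d$ this agrees with the definition in the introduction.

Put $\bar a_l=\EE[a(t_l)\,|\,\Gc_N]$. Let $G$ be the operator on $\Hc$ whose kernel is
\[
\bar a_l\,1_{t\le s}\frac{(s-t)^m}{m!}\qquad\text{for }(s,t)\in T_l\times T_l,
\]
and zero outside these squares, and let $\bar A=\Pi^\perp G\,\Pi^\perp$. The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:hess}
We have $\big\|1_{\Omega_O}(\Pi^\perp D^2F\,\Pi^\perp-\bar A)\big\|_2\le Ch^{m+1}$ with respect to the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
By~\eqref{D1},
\begin{equation}\label{hess}
D_t^jD_s^iF=(D_t^jL)Z_s(V_i)+L\,D_t^jZ_s(V_i).
\end{equation}
The first term is a sum of $d$ tensor products. By~\eqref{proj} we have $\|1_{\Omega_O}\Pi^\perp Z\|_4\le Ch^{m+1/2}$, and $\|\Pi^\perp DL\|_4\le Ch^{1/2}$ because $DL$ is regular. So this term contributes $O(h^{m+1})$.

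We turn to the second term. By Lemma~\ref{lem:brackets}(iii), on $\Omega_O$,
\[
Z_s(V_i)=\sum_{k<m}V_i^{(k)}(X_0)\frac{s^k}{k!}+\Ic_0^m\big[Z(V_i^{(m)})\big](s).
\]
Two Malliavin differentiable variables that agree on an event have the same derivative almost surely on that event~\cite[Proposition~1.3.16]{Nu06}. Hence, by~\eqref{D2}, the second term in~\eqref{hess} coincides on $\Omega_O$ with the $(i,j)$-entry of
\[
\Psi(s,t)=\Ic_0^m\big[1_{t\le\cdot}\,\Theta(\cdot,t)\big](s),
\]
where
\[
\Theta^{ij}(u,t)=L\big(Z_u'(V_i^{(m)})Z_t(V_j)-Z_t'(V_j)Z_u(V_i^{(m)})\big).
\]
By~\eqref{D4}, $\Theta(t,t)=a(t)$ on $\Omega_O$. Each entry of $\Theta(u,t)$ is a finite sum of products $Y_uY'_t$ of regular processes. We estimate $\Psi$ on the squares $T_l\times T_k$.

If $k>l$, then $\Psi=0$.

If $k<l$, then $\Psi(s,t)$ differs from $\Ic_{t_l}^m[\Theta(\cdot,t)](s)$ by a polynomial in $s$ of degree less than $m$. Consequently it differs from
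\begin{equation}\label{mixed}
\Ic_{t_l}^m\big[\Theta(\cdot,t)-\Theta(t_l,t)-\Theta(\cdot,t_k)+\Theta(t_l,t_k)\big](s)
\end{equation}
by the sum of a polynomial in $s$ of degree at most $m$ and a function that does not depend on $t$. Both are annihilated when $\Pi^\perp$ is applied on both sides. The bracket in~\eqref{mixed} is a finite sum of products $(Y_\cdot-Y_{t_l})(Y'_t-Y'_{t_k})$ and has $L^2(\Omega)$-norm at most $Ch$. So~\eqref{mixed} is $O(h^{m+1})$ in $L^2(\Omega)$, uniformly in $(s,t)$, and all these squares together contribute $O(h^{m+1})$.

If $k=l$, then the kernel of $G$ is $\Ic_{t_l}^m[1_{t\le\cdot}\,\bar a_l](s)$, so that
\[
\Psi(s,t)-G(s,t)=\Ic_{t_l}^m\big[1_{t\le\cdot}\,(\Theta(\cdot,t)-\bar a_l)\big](s).
\]
For $u,t\in T_l$, regularity and Lemma~\ref{lem:weights} give $\|1_{\Omega_O}(\Theta(u,t)-\bar a_l)\|_2\le Ch^{1/2}$. The difference is thus $O(h^{m+1/2})$ on $\Omega_O$. The diagonal squares have total area $h$, so they also contribute $O(h^{m+1})$.
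\end{proof}

Next we locate the eigenvalues of $\bar A$. Put $\bar M_l=\bi^{-(m+1)}\bar a_l$ and
\[
K_N^\pm=\frac h\pi\sum_{l<N}\tr\big((\bar M_l^\pm)^{1/(m+1)}\big),
\]
and define $\Xi_N$ from $K_N^\pm$ as in~\eqref{defK}. The ordered eigenvalues of a Hermitian matrix are Lipschitz functions of the matrix. Hence the regularity of $a$ and Lemma~\ref{lem:weights} imply
\begin{equation}\label{Kconv}
K_N^\pm\to K^\pm\quad\text{and}\quad\Xi_N\to\Xi\qquad\text{in every }L^p.
\end{equation}

\begin{lemma}\label{lem:eig}
The operator $\bar A$ is self-adjoint, and for all $j\in\N$,
\[
\Big(\frac{K_N^\pm}{j+q(m+3)N}\Big)^{m+1}\le\lambda_j^\pm(\bar A)\le\Big(\frac{K_N^\pm}{j}\Big)^{m+1}.
\]
\end{lemma}

\begin{proof}
Let $G^\circ$ be the operator that multiplies the $k$-th Fourier coefficient on each cell $T_l$ by $(2\pi\bi k/h)^{-(m+1)}\bar a_l$ for $k\ne0$, and by zero for $k=0$. If $u$ has mean zero on $T_l$, then $G^\circ u$ and $Gu$ both have the $(m+1)$-th derivative $\bar a_lu$ on $T_l$. So they differ by a polynomial of degree at most $m$ there, and $\bar A=\Pi^\perp G^\circ\Pi^\perp$.

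For $k>0$ the multiplier is the Hermitian matrix $(h/(2\pi k))^{m+1}\bar M_l$, and for $-k$ it is the complex conjugate of this matrix. Hence $G^\circ$ is self-adjoint, and its nonzero eigenvalues are the numbers $\eta\,(h/(2\pi k))^{m+1}$, each taken twice, where $k\in\N$ and $\eta$ runs through the at most $qN$ nonzero eigenvalues of $\bar M_0,\dots,\bar M_{N-1}$. The number of eigenvalues in $[\lambda,\infty)$, where $\lambda>0$, is
\[
\sum_{\eta>0}2\Big\lfloor\frac h{2\pi}\Big(\frac\eta\lambda\Big)^{1/(m+1)}\Big\rfloor\in\big[K_N^+\lambda^{-1/(m+1)}-2qN,\ K_N^+\lambda^{-1/(m+1)}\big].
\]
Therefore $(K_N^+/(j+2qN))^{m+1}\le\lambda_j^+(G^\circ)\le(K_N^+/j)^{m+1}$, and the same argument applies to the negative eigenvalues. Since $\Pi$ has rank $q(m+1)N$, the claim follows from Lemma~\ref{lem:linalg}(i) in the Appendix.
\end{proof}

\begin{prop}\label{prop:quad}
For every $N$ there exist finitely many orthonormal piecewise polynomial functions $v_j=\Pi^\perp v_j$ and a polynomial
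\[
Q_N=c+\langle b,\xi\rangle+\tfrac12\langle A\xi,\xi\rangle,\qquad\xi=(W(v_j))_j,
\]
with $\Gc_N$-measurable coefficients and symmetric $A$, such that the following holds.
\begin{itemize}
\item[(i)] $\|1_{E_N}(F-Q_N)\|_2\le Ch^{m+1}$.
\item[(ii)] $\lambda_j^\pm(A)\le(K_N^\pm/j)^{m+1}$ for all $j\in\N$.
\item[(iii)] There is a random variable $\Delta_N\ge0$ with $\|\Delta_N\|_2\le h^{m+1}$ such that, whenever $\Gc$ is generated by $\Gc_N$ and the data of an adaptive method with $\nu$ observations,
\[
\Var(Q_N\,|\,\Gc)^{1/2}\ge\frac{\Xi_N}{(\nu+\kappa N)^{m+1/2}}-\Delta_N,\qquad\kappa=q(m+3)+1.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $\bar b=\EE[\Pi^\perp DF\,|\,\Gc_N]$. Both $D^2F$ and $\bar A$ are bounded in $L^4$, uniformly in $N$. Since $E_N\in\Gc_N$, Lemma~\ref{lem:gauss}(iii), inequality~\eqref{event} and Lemma~\ref{lem:hess} give
\[
\big\|1_{E_N}\big(F-\EE[F\,|\,\Gc_N]-W(\bar b)-\tfrac12W_2(\bar A)\big)\big\|_2\le Ch^{m+1}.
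\]
The finite rank projections $\Pi'=\Pi_{kN,m}-\Pi$ converge strongly to $\Pi^\perp$ as $k\to\infty$. Fix $k$ so large that $\|\bar b-\Pi'\bar b\|_2\le h^{m+1}$ and that $\Delta_N=\|\bar A-\Pi'\bar A\Pi'\|_\HS$ satisfies $\|\Delta_N\|_2\le h^{m+1}$. Let $(v_j)$ be an orthonormal basis of the range of $\Pi'$, and put
\[
Q_N=\EE[F\,|\,\Gc_N]+W(\Pi'\bar b)+\tfrac12W_2(\Pi'\bar A\Pi').
\]
This is a polynomial of the required form, in which $A$ is the matrix of $\Pi'\bar A\Pi'$, and (i) holds. Part (ii) follows from Lemmas~\ref{lem:eig} and~\ref{lem:linalg}(i).

For (iii) we apply Lemma~\ref{lem:cond} to the method that first observes a basis of the range of $\Pi$ and then runs the given method. Conditionally on $\Gc$, the vector $\xi$ is Gaussian. Its covariance matrix $\Sigma$ differs from the identity by a matrix of rank at most $\nu$, because the $v_j$ are orthogonal to the range of $\Pi$. Let $P$ be the orthogonal projection onto $\{x\colon\Sigma x=x\}$. Then $P$ has corank at most $\nu$, and $P\Sigma^{1/2}=P$. By Lemma~\ref{lem:linalg},
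\[
2\Var(Q_N\,|\,\Gc)\ge\|\Sigma^{1/2}A\Sigma^{1/2}\|_\HS^2\ge\|PAP\|_\HS^2\ge\tau_\nu(A)^2
\]
and $\tau_\nu(A)\ge\tau_\nu(\bar A)-\Delta_N$. Lemma~\ref{lem:eig} and comparison of the series with an integral give $\frac12\tau_\nu(\bar A)^2\ge\Xi_N^2(\nu+\kappa N)^{-2m-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The classes $\Ac_n^0(\Lambda_r)$ increase with $n$, so it suffices to treat large $n$. Let $r'=\min(r,m)$. Given $N$ and a method, let $\Gc$ be generated by $\Gc_{N,r'}$ and the data of the method. We will find a coordinate $F$ of $X_1$, a constant $c_1>0$, numbers $N=N(n)\to\infty$ and random variables $Q_N$ with the following properties.
\begin{itemize}
\item[(a)] $n^\rho\|1_{E_{N,r'}}(F-Q_N)\|_2\to0$.
\item[(b)] For large $n$ and every method in $\Ac_n^0(\Lambda_r)$, $Q_N$ is, conditionally on $\Gc$, a polynomial of degree at most two in a Gaussian vector, and
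\[
\PP\big(\Omega_O\cap\{\Var(Q_N\,|\,\Gc)\ge c_1^2n^{-2\rho}\}\big)\ge c_1.
\]
\end{itemize}
This implies the theorem. Indeed, the corresponding coordinate $\widehat F$ of $\hX$ is $\Gc$-measurable, so (b) and~\eqref{CW} give
\[
\PP\big(\Omega_O\cap\{|Q_N-\widehat F|>\eps c_1n^{-\rho}\}\big)\ge c_1-C\sqrt\eps.
\]
We fix $\eps$ with $C\sqrt\eps\le c_1/2$. By (a) and Lemma~\ref{lem:event}, the probability of $\Omega_O\cap\{|F-Q_N|>\eps c_1n^{-\rho}/2\}$ tends to zero, and it does not depend on the method.

\emph{The case $r\ge m$.} Some $B^{(m)}_{ij}$ does not vanish on $\Omega_O$, and $J_1J_t^{-1}$ is invertible. Hence there is a coordinate function $f$ such that the continuous process $a$ is not identically zero on a subset of $\Omega_O$ of positive probability. On this subset $\Xi>0$. Choose $\delta>0$ with $\PP(\Omega_O\cap\{\Xi>2\delta\})>3\delta$. Let
\begin{equation}\label{choiceN}
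N=\big\lceil n^{(4m+3)/(4m+4)}\big\rceil,\qquad\text{so that}\quad N=o(n),\quad h^{m+1}\le n^{-m-3/4},
\end{equation}
and take $Q_N$ from Proposition~\ref{prop:quad}. Then (a) holds. By Markov's inequality and~\eqref{Kconv}, for large $n$ we have
\[
\nu\le n/\delta,\qquad|\Xi_N-\Xi|\le\delta,\qquad\Delta_N\le n^{-m-5/8}
\]
outside an event of probability at most $2\delta$. Now (b) follows from Proposition~\ref{prop:quad}(iii).

\emph{The case $r<m$.} Here $\rho=r+1$, and we write $\Pi=\Pi_{N,r}$. Some $V_i^{(r+1)}$ does not vanish on $\Omega_O$, since otherwise all $V_i^{(m)}$ and $B_{ij}^{(m)}$ would vanish on $\Omega_O$ by Lemma~\ref{lem:brackets}(i). Hence there are a coordinate function $f$ and $\delta>0$ such that $w(t)=(LZ_t(V_i^{(r+1)}))_{i\le q}$ satisfies
\[
\PP\Big(\Omega_O\cap\Big\{\int_0^1|w(t)|^2\,dt>3\delta\Big\}\Big)>3\delta.
\]
Let $p_l$ be the component of $1_{T_l}(s)(s-t_l)^{r+1}/(r+1)!$ that is orthogonal to the polynomials of degree at most $r$ on $T_l$. Its $L^2$-norm is $c_rh^{r+3/2}$ with $c_r>0$. Put
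\[
\bar w_l=\EE[w(t_l)\,|\,\Gc_{N,r}],\qquad b=\sum_{l<N}\bar w_lp_l,\qquad Q_N=\EE[F\,|\,\Gc_{N,r}]+W(b).
\]
By~\eqref{D1}, \eqref{taylor} with $k=r+1$, and Lemma~\ref{lem:weights},
\[
\|1_{\Omega_O}(\Pi^\perp DF-b)\|_2\le Ch^{r+3/2}.
\]
Lemma~\ref{lem:gauss}(ii) and~\eqref{event} yield $\|1_{E_{N,r}}(F-Q_N)\|_2\le Ch^{r+3/2}$. Thus (a) holds for $N=kn$ with any fixed $k\in\N$.

An element of $\Lambda_r$ is a polynomial of degree at most $r$ on all cells but at most one. Let $S$ be the set of exceptional cells of $u_1,\dots,u_\nu$, so that $\#S\le\nu$. For $l\notin S$ the function $\bar w_lp_l$ is orthogonal to $u_1,\dots,u_\nu$ and to the range of $\Pi$. By Lemma~\ref{lem:cond}, $Q_N$ is conditionally Gaussian with
\[
\Var(Q_N\,|\,\Gc)\ge c_r^2h^{2r+2}\Big(h\sum_{l<N}|\bar w_l|^2-h\sum_{l\in S}|\bar w_l|^2\Big).
\]
By Lemma~\ref{lem:weights}, the first term in the bracket converges in probability to $\int_0^1|w(t)|^2\,dt$. By the Cauchy--Schwarz inequality the second has expectation at most
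\[
(h\,\EE[\nu])^{1/2}\Big(h\sum_{l<N}\EE\big[|\bar w_l|^4\big]\Big)^{1/2}\le Ck^{-1/2}.
\]
We fix $k$ such that this is at most $\delta^2$. Then for large $n$ the bracket exceeds $\delta$ on a subset of $\Omega_O$ of probability at least $\delta$, which proves (b).\qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}

The lower bound in Theorem~\ref{thm:main} is Theorem~\ref{thm:lower} with $O=\R^d$, and the upper bound was proved in Section~\ref{sec:upper}.

Now let the assumptions of Theorem~\ref{thm:local} hold. Continuous paths have compact range, so (L2) remains true for some bounded open set $O^*$ whose closure lies in $O$. Choose smooth compactly supported coefficients that agree with $\mu,\sigma_1,\dots,\sigma_q$ near this closure. Let $X^*$ solve the corresponding SDE on $[t_0,1]$, started at $X_{t_0}$ if $X_{t_0}\in O^*$ and at a fixed point outside $O^*$ otherwise. By local pathwise uniqueness, the events that $X$ and that $X^*$ stay in $O^*$ during $[t_0,1]$ agree up to a null set, and $X=X^*$ on this event.

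We map $[t_0,1]$ affinely onto $[0,1]$ and rescale the increments of $W$ after time $t_0$ to a standard Brownian motion $W^*$. The new initial $\sigma$-algebra is $\Fc_{t_0}$, and the brackets are multiplied by positive constants. Each functional of $W$ from $\Lambda_r$ is the sum of a functional of the path up to time $t_0$ and a multiple of a functional of $W^*$ from $\Lambda_r$. So a method in $\Ac_n(\Lambda_r)$ becomes a method in $\Ac_n^0(\Lambda_r)$ with respect to $W^*$. By (L2), the number $m$ associated with $X^*$ and $O^*$ is at most $k$. Theorem~\ref{thm:lower} applied to $X^*$ and $O^*$ gives the claim.\qed

\section{The asymptotic constant}\label{sec:const}

We prove Theorem~\ref{thm:const}. Let $X_0=x_0$ and $O=\R^d$, choose $N$ by~\eqref{choiceN}, and put $\beta=1/(m+1)$. By Proposition~\ref{prop:quad}(i), $\|F-Q_N\|_2=o(n^{-m-1/2})$. It therefore suffices to approximate $Q_N$ in place of $F$.

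\subsection{The lower bound}

Let $\widehat F\in\Ac_n(\Lambda_\infty)$ use $\nu$ observations. By Proposition~\ref{prop:quad}(iii) and H\"older's inequality,
\[
\|Q_N-\widehat F\|_2\ge\Big\|\frac{\Xi_N}{(\nu+\kappa N)^{m+1/2}}\Big\|_2-h^{m+1}\ge\frac{(\EE[\Xi_N^\beta])^{m+1}}{(n+\kappa N)^{m+1/2}}-h^{m+1}.
\]
In view of~\eqref{Kconv} and~\eqref{choiceN}, the lower limit in Theorem~\ref{thm:const} is at least $(\EE[\Xi^\beta])^{m+1}$.

\subsection{The upper bound}

Fix $\eps\in(0,1)$. The method has three stages.

In the first stage it observes a basis of the range of $\Pi_{N,m}$. This determines $c$, $b$, $A$, $\Xi_N$ and the number
\[
k=\Big\lceil(1-\eps)\,n\,\frac{\Xi_N^\beta+\eps}{\EE[\Xi_N^\beta]+\eps}\Big\rceil.
\]

By Lemma~\ref{lem:linalg}(ii) there is a projection $P_0$ of corank at most $k$ with $\lambda_j^\pm(P_0AP_0)=\lambda_{j+k}^\pm(A)$ for all $j$. It can be chosen as a measurable function of $A$ and $k$. Let $P$ be the orthogonal projection onto the set of vectors in the range of $P_0$ that are orthogonal to $b$. In the second stage the method observes $P^\perp\xi$, which takes at most $k+1$ functionals. With $A'=PAP$, Proposition~\ref{prop:quad}(ii) gives
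\begin{equation}\label{Aprime}
\tfrac12\|A'\|_\HS^2\le\frac{\Xi_N^2}{k^{2m+1}},\qquad\|A'\|_\op\le\Big(\frac{K_N^++K_N^-}{k}\Big)^{m+1}.
\end{equation}
Up to a known term, $Q_N$ now equals $\langle y,\xi\rangle+\frac12\langle A'\xi,\xi\rangle$, where $y=PAP^\perp\xi$ is known.

In the third stage the method observes $\langle u,\xi\rangle$, where $u=y/|y|$, and $u=0$ if $y=0$. It returns the conditional expectation $\widehat F$ of $Q_N$ given all data.

All functionals used are integrals of piecewise polynomials and so belong to $\Lambda_\infty$. Their expected number is at most $q(m+1)N+(1-\eps)n+3$, which is at most $n$ for large $n$. Let $P'=P-uu^\top$. The conditional variance of $Q_N$ after the third stage is
\[
\langle u,\xi\rangle^2\,|P'A'u|^2+\tfrac12\|P'A'P'\|_\HS^2.
\]
Given the first two stages, $\langle u,\xi\rangle$ is standard normal or zero. Hence
\[
\EE\big[|Q_N-\widehat F|^2\big]\le\EE\big[\|A'\|_\op^2\big]+\tfrac12\,\EE\big[\|A'\|_\HS^2\big].
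\]
Since $k$ is at least a positive constant times $n$, the first term is $O(n^{-2m-2})$ by~\eqref{Aprime} and~\eqref{Kconv}. Since $2-\beta(2m+1)=\beta$, the second term is at most
\[
\frac{(\EE[\Xi_N^\beta]+\eps)^{2m+1}\,\EE[\Xi_N^\beta]}{((1-\eps)n)^{2m+1}}.
\]
Letting $n\to\infty$ and then $\eps\to0$ shows that the upper limit in Theorem~\ref{thm:const} is at most $(\EE[\Xi^\beta])^{m+1}$.\qed

\section*{Appendix}

We recall the interlacing inequalities and the fact that they are sharp for both signs at the same time.

\begin{lemma}\label{lem:linalg}
Let $A$ be a self-adjoint Hilbert--Schmidt operator on a real Hilbert space and let $\nu\in\N_0$.
\begin{itemize}
\item[(i)] Every orthogonal projection $P$ satisfies $\lambda_j^\pm(PAP)\le\lambda_j^\pm(A)$. If $P$ has corank at most $\nu$, then $\lambda_j^\pm(PAP)\ge\lambda_{j+\nu}^\pm(A)$.
\item[(ii)] There is an orthogonal projection $P$ of corank at most $\nu$ such that $\lambda_j^\pm(PAP)=\lambda_{j+\nu}^\pm(A)$ for all $j$ and both signs.
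\end{itemize}
Consequently $\tau_\nu(A)$ is the minimum of $\|PAP\|_\HS$ over all orthogonal projections of corank at most $\nu$, and $|\tau_\nu(A)-\tau_\nu(A')|\le\|A-A'\|_\HS$.
\end{lemma}

\begin{proof}
Part (i) follows from the min-max principle applied to $A$ and $-A$. For (ii) write $\lambda_j^\pm=\lambda_j^\pm(A)$. Choose orthonormal eigenvectors $y_j^\pm$ for the nonzero eigenvalues $\pm\lambda_j^\pm$ with $j\le\nu$, and put $y_j^\pm=0$ if $\lambda_j^\pm=0$. Let $P$ be the projection onto the orthogonal complement of the vectors
\[
z_j=\sqrt{\lambda_j^+}\,y_j^+-\sqrt{\lambda_j^-}\,y_j^-,\qquad j\le\nu.
\]
The spaces $S_j=\operatorname{span}(y_j^+,y_j^-)$ are mutually orthogonal and invariant under $A$ and $P$. If $\dim S_j\le1$, then $P$ is zero on $S_j$. Otherwise $PS_j$ is spanned by $\sqrt{\lambda_j^-}\,y_j^++\sqrt{\lambda_j^+}\,y_j^-$, and the quadratic form of $A$ is zero at this vector. So $PAP$ is zero on every $S_j$ and agrees with $A$ on their common orthogonal complement.
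\end{proof}

\end{document}
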